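\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cptwo}{\C\textup{P}^2}
\newcommand{\cpone}{\C\textup{P}^1}
\newcommand{\db}{\bar\partial}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Lagrangian disks on plane curves are Lefschetz thimbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starkston showed that a symplectic surface in $\cptwo$ is isotopic to an algebraic curve exactly when some system of curves on it, of one particular topological type, bounds disjoint Lagrangian disks. We determine, in every degree, all systems of curves that bound disjoint Lagrangian disks. The only obstructions are homological. We also prove that the disks themselves are algebraic: every system of disjoint Lagrangian disks on a smooth plane curve is isotopic to the system of Lefschetz thimbles of an algebraic degeneration to a nodal curve. As a consequence we characterize the collections of curves that vanish simultaneously in such a degeneration.
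\end{abstract}
\maketitle

\section{Introduction}

The symplectic isotopy problem asks whether each smooth symplectic surface in $\cptwo$ can be deformed to an algebraic curve. Gromov \cite{Gr}, Sikorav \cite{Sk}, Shevchishin \cite{Sh} and Siebert--Tian \cite{ST} settled it in degrees up to $17$. Starkston \cite{St} then turned it into a question about Lagrangians. She calls a collection of disjoint simple closed curves a \emph{$d$-splitting system} if it cuts the surface into $d$ planar pieces, with each curve joining two different pieces and any two pieces sharing exactly one curve. Her main theorem says that a symplectic surface of degree $d$ is isotopic to an algebraic curve if and only if some $d$-splitting system on it bounds disjoint Lagrangian disks in its complement.

The isotopy problem has recently been solved in all degrees. Li, Li and Sun \cite{LLS} prove it for nodal surfaces, and they attribute the smooth case to an earlier preprint of Gu. So both sides of Starkston's equivalence always hold, and some system of disks always exists (see also \cite[\S20]{LLS}). This does not tell us which curves bound disks, or whether every disk comes from algebraic geometry. In this article we answer both questions, for any number of disks and any topological type.

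Scale the Fubini--Study form $\omega$ so that a line has area $1$, and let $\Sigma\subset\cptwo$ be a smooth symplectic surface. A \emph{multicurve} $C\subset\Sigma$ is a finite union of disjoint simple closed curves, and its \emph{pieces} are the components of $\Sigma\setminus C$.

\begin{definition}
A \emph{disk system} on $\Sigma$ is a finite union $D$ of disjoint embedded closed Lagrangian disks with $D\cap\Sigma=\partial D$. An \emph{isotopy of pairs} is a smooth family $(\Sigma_t,D_t)$ of symplectic surfaces with disk systems.
\end{definition}

A \emph{cap} for a simple closed curve $\gamma\subset\Sigma$ is any smooth map $u$ from the closed disk to $\cptwo$ which parametrizes $\gamma$ on the boundary, and whose radial derivative along the boundary is nowhere tangent to $\Sigma$. A cap has an area $\omega(u)$, and its interior has an intersection number $I(u)$ with $\Sigma$. The tangent vector of $\gamma$ and the normal part of the radial derivative trivialize $T\Sigma\oplus(T\Sigma)^{\perp_\omega}$ along $\gamma$, so $u^*T\cptwo$ also has a relative Chern number $c(u)$. This is half of a Maslov index.

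\begin{definition}
The curve $\gamma$ is \emph{balanced} if it has a cap with $\omega(u)=I(u)=c(u)=0$.
\end{definition}

Our first theorem says that these numbers, together with B\'ezout's theorem, are the only obstructions to finding disks.

\begin{theorem}\label{thm:exist}
Let $\Sigma\subset\cptwo$ be a smooth symplectic surface of any degree and let $C\subset\Sigma$ be a multicurve. The following are equivalent:
\begin{enumerate}
\item $C$ is the boundary of a disk system.
\item Each component of $C$ is balanced, and any two distinct pieces $S,S'$ share exactly $\omega(S)\,\omega(S')$ components of $C$.
\end{enumerate}
\end{theorem}

Here the boundary is prescribed exactly, and not only up to isotopy. For a $d$-splitting system of balanced curves all pieces have area $1$, by \eqref{eq:chi} below. So a $d$-splitting system bounds disjoint Lagrangian disks as soon as each of its curves is balanced.

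The second theorem identifies the disks. Let $\{F=0\}$ be a nodal algebraic curve, and let $G$ be a form of the same degree that does not vanish at the nodes. For small $s>0$, the Lefschetz thimbles of $F/G$ over $[0,s]$ form a disk system on $\{F=sG\}$, with one disk for each node. We call this a \emph{Lefschetz pair}.

\begin{theorem}\label{thm:thimble}
Let $D$ be any disk system on a smooth symplectic surface $\Sigma\subset\cptwo$. There is an isotopy of pairs $(\Sigma_t,D_t)$ from $(\Sigma,D)$ to a Lefschetz pair. If $\Sigma$ is algebraic, then every $\Sigma_t$ can be chosen algebraic.
\end{theorem}

Donaldson \cite{Do} asked whether Lagrangian spheres in projective varieties come from algebraic degenerations. The last sentence of Theorem \ref{thm:thimble} gives a positive answer to the corresponding question for disks on plane curves.

Define the \emph{type} of $(\Sigma,D)$ to be the multiset of pairs (area, genus) of the pieces of $\partial D$.

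\begin{cor}\label{cor:class}
Two pairs are related by a Hamiltonian diffeomorphism of $\cptwo$ if and only if they have the same type. On a surface of degree $d$, every disk system is contained in one whose boundary is a $d$-splitting system. In particular there are at most $d(d-1)/2$ disjoint disks, and when there are that many the splitting condition is automatic.
\end{cor}

\subsection{Formulation via vanishing cycles}

Donaldson also asked which simple closed curves on a smooth algebraic curve in a given linear system are vanishing cycles. On a plane curve of degree $d\ge4$, the root $\mathcal O(1)$ of the canonical bundle assigns to each oriented simple closed curve a winding number $\phi(\gamma)\in\Z/(d-3)$. Following work of Cr\'etois and Lang \cite{CL}, Salter \cite{Sa} proved that a nonseparating curve is a vanishing cycle exactly when $\phi(\gamma)=0$; see also \cite{BS}. We obtain the answer for any number of nodes.

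\begin{cor}\label{cor:vc}
Let $\Sigma$ be a smooth algebraic curve of degree $d\ge4$. A multicurve $C\subset\Sigma$ is isotopic to the collection of vanishing cycles of a degeneration to a nodal plane curve if and only if $\phi$ vanishes on its components and any two distinct pieces $S,S'$ share exactly $\chi(S)\chi(S')/(d-3)^2$ components.
\end{cor}

\subsection{Outline}

Section \ref{s:models} adapts Starkston's models so that they keep track of the disks. Section \ref{s:nodal} combines them with the nodal isotopy theorem of \cite{LLS}, giving Corollary \ref{cor:class} and the first assertion of Theorem \ref{thm:thimble}. Section \ref{s:build} proves Theorem \ref{thm:exist}, using the monodromy theorem of Salter and Banerjee--Salter. The second assertion of Theorem \ref{thm:thimble} needs more than the existence of isotopies, because a whole path of symplectic surfaces must be made algebraic. We do this in Section \ref{s:loops}.

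\begin{remark}
Theorem \ref{thm:thimble} says that homotopy classes of algebraic degenerations of a fixed curve $\Sigma$ map onto isotopy classes of disk systems on $\Sigma$. We do not determine whether this map is injective.
\end{remark}

\section{Symplectic models}\label{s:models}

\subsection{Carrying disks along an isotopy}

\begin{lemma}\label{l:ambient}
\begin{enumerate}
\item A path of symplectic surfaces is induced by a Hamiltonian isotopy of $\cptwo$. The isotopy can be chosen to depend smoothly on parameters, and to be stationary when the path is.
\item A Hamiltonian isotopy of $\Sigma$ extends to a Hamiltonian isotopy of $\cptwo$.
\item An isotopy of pairs is induced by a Hamiltonian isotopy of $\cptwo$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is classical \cite[Proposition 0.3]{ST}. One uses a Hamiltonian which vanishes on $\Sigma_t$ and whose differential there is dual to the normal velocity. For (2), pull the Hamiltonian back by a tubular neighborhood projection $\varpi$ whose fibers are $\omega$-orthogonal to $\Sigma$, and cut it off.

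For (3) we may assume by (1) that $\Sigma$ is fixed. Let $V$ be the velocity of a parametrization of $D_t$. Then $\iota_V\omega$ restricts on $D_t$ to an exact form $dk$. Choose a function $h$ on $\Sigma$ with $h=k$ and $dh=\iota_V\omega|_{T\Sigma}$ along $\partial D_t$. Since $V$ is tangent to $\Sigma$ there, the function $k-\varpi^*h$ on $D_t$ vanishes together with its differential along $\partial D_t$. The disks meet $\Sigma$ cleanly, so this function has an extension $k'$ to $\cptwo$ with $dk'=0$ along $\Sigma$. The Hamiltonian field of $\varpi^*h+k'$ is tangent to $\Sigma$. Along $D_t$ it differs from $V$ by a field tangent to $D_t$ and zero on $\partial D_t$. Its flow is the required isotopy.
\end{proof}

\subsection{From a node to a disk}

A \emph{nodal surface} is an immersed symplectic surface $\Sigma'$ whose only singularities are positive transverse double points. A \emph{node chart} is a pair of smooth complex-valued coordinates $(x,y)$ centered at a node, such that $\Sigma'=\{xy=0\}$ and the complex structure they define is compatible with $\omega$ at the node.

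Suppose that each node has such a chart. Take a bump function $\beta$ with small support, equal to $1$ near the node, and replace $\{xy=0\}$ by $\{xy=s\beta\}$. For small $s>0$ this gives a smooth symplectic surface $\Sigma'_s$. Indeed, where $\beta=1$ it is complex for a tame structure, and elsewhere it is $C^1$ close to $\Sigma'$.

With a suitable sign, the Hamiltonian field of $\operatorname{Im}(xy)$ has the same linearization at the node as the gradient of $\operatorname{Re}(xy)$. The node is therefore a hyperbolic zero. Its local unstable manifold $L$ is Lagrangian, and on $L$ the function $xy$ is real with a nondegenerate minimum. The sets $L\cap\{xy\le s\}$ form a disk system $D'_s$ on $\Sigma'_s$. This construction depends smoothly on parameters.

If $\Sigma'=\{F=0\}$ is algebraic, we can use holomorphic coordinates with $xy=F/G$. Then $D'_s$ is the system of Lefschetz thimbles. The surfaces $\Sigma'_s$ and $\{F=sG\}$ agree near the nodes and are $C^1$ close elsewhere, so $(\Sigma'_s,D'_s)$ is isotopic to the Lefschetz pair.

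\begin{lemma}\label{l:smooth}
If two nodal surfaces with node charts are isotopic through nodal surfaces, then the resulting pairs are isotopic for small $s$.
\end{lemma}

\begin{proof}
By \cite[Lemma 3.2]{St}, a parametric form of \cite[Lemma 2.3]{Go}, the isotopy can be deformed to one whose nodes are $\omega$-orthogonal. This deformation fixes one tangent plane $T$ at a node. It writes the other as the graph of a linear map $T^{\perp_\omega}\to T$ and scales that map to zero. At the two ends of the isotopy both planes therefore stay complex for the given compatible structure.

For an orthogonal node, the compatible structures preserving both planes form a contractible set. By concatenation we get an isotopy between the given surfaces, together with a path of compatible structures at each node for which both branches are complex. The local defining functions of a branch with complex linear differential at the node form a connected set. So the given node charts extend over the isotopy, and we apply the construction to this family.
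\end{proof}

\subsection{From a disk to a node}

The next lemma uses the model of \cite[\S2.1]{St}.

\begin{lemma}\label{l:collapse}
Every pair $(\Sigma,D)$ is isotopic to $(\Sigma'_s,D'_s)$ for some nodal surface $\Sigma'$ with node charts and all small $s$.
\end{lemma}

\begin{proof}
Identify a neighborhood of each disk with a neighborhood of $\{p=0,\ |q|\le1\}$ in $T^*\C$. Write $q=\rho e^{i\theta}$, and let $p_\rho,m$ be the dual coordinates, so that $\omega=dp_\rho\wedge d\rho+dm\wedge d\theta$. Near the boundary of the disk, $\Sigma$ is a graph $(\rho-1,p_\rho)=g(\theta,m)$ with $g(\theta,0)=0$, because it is symplectic. Replace $g$ by $(1-t\chi(m/\varepsilon'))g$ for $0\le t\le1$, where $\chi$ is a bump function. In the modified region the $\theta$-derivative is $O(\varepsilon')$ and the $m$-derivative is bounded. For small $\varepsilon'$ this is an isotopy of pairs. So we may assume $g=0$.

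For a positive function $\rho(m)$ consider the annulus
$$q=\rho(m)e^{i\theta},\qquad p=i\,m\,e^{i\theta}/\rho(m).$$
On it $\omega=dm\wedge d\theta$, and it meets the zero section in the boundary of the disk $|q|\le\rho(0)$. Fix a small $\varepsilon$. The positive functions with $\min(1,|m|/2\varepsilon)\le\rho\le1$ form a convex set, so they all define pairs isotopic to $(\Sigma,D)$.

Now choose $\rho$ satisfying these inequalities, smooth for $m\ne0$, and equal to $(|m|/\varepsilon)^{1/2}$ near $0$. In the Darboux coordinates
$$x=\frac{\varepsilon q-ip}{\sqrt{2\varepsilon}},\qquad \bar y=\frac{\varepsilon q+ip}{\sqrt{2\varepsilon}},$$
the resulting surface $\Sigma'$ is $\{xy=0\}$ near the origin, and $L$ is the zero section. If $\beta$ is radial, then $\Sigma'_s$ is swept out by the same circle action. Since it is symplectic, $m$ is monotone along its profile. Hence $(\Sigma'_s,D'_s)$ comes from a function in the convex set above.
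\end{proof}

\section{Nodal curves}\label{s:nodal}

By a component of a nodal surface we mean a component of its normalization. By adjunction, its degree and genus determine its number of self-nodes. We use the following theorem, which includes the smooth case.

\begin{theorem}[{\cite[Theorem 7.1]{LLS}}]\label{thm:LLS}
Every nodal surface in $\cptwo$ is isotopic through nodal surfaces to an algebraic curve. Two nodal surfaces are isotopic if and only if their components can be matched by degree and number of self-nodes.
\end{theorem}

Together with Lemmas \ref{l:smooth} and \ref{l:collapse}, this proves the first assertion of Theorem \ref{thm:thimble}.

The pieces of $\partial D'_s$ correspond to the components of $\Sigma'$. A piece has the genus of its component. After it is closed up with Lagrangian disks it also has the same homology class, so its area is the degree of that component.

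\begin{proof}[Proof of Corollary \ref{cor:class}]
Pairs of the same type collapse to isotopic nodal surfaces by Theorem \ref{thm:LLS}. Lemmas \ref{l:smooth} and \ref{l:ambient} then give the Hamiltonian diffeomorphism. The converse is clear.

By adjunction, a type $\{(k_j,g_j)\}$ in degree $d$ satisfies
\begin{equation}\label{eq:type}
k_j\in\Z_{>0},\qquad \textstyle\sum k_j=d,\qquad 0\le g_j\le (k_j-1)(k_j-2)/2.
\end{equation}
Take a Lefschetz pair of $d$ generic lines. Its boundary is a $d$-splitting system with pieces of area $1$, and its dual graph is complete. Divide the vertices into blocks of sizes $k_j$. In the $j$th block choose a connected spanning subgraph with $k_j-1+g_j$ edges, and discard the corresponding disks. The remaining disks have type $\{(k_j,g_j)\}$. By the first part, every pair of this type is equivalent to this subsystem.
\end{proof}

The proof also shows that every type satisfying \eqref{eq:type} occurs on every symplectic surface of degree $d$.

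\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem \ref{thm:exist}]
A disk of the system is a cap with $\omega(u)=I(u)=0$. Its radial derivative is $\omega$-orthogonal to $\gamma'$, so the part tangent to $\Sigma$ is a multiple of $\gamma'$. The trivialization along $\gamma$ is therefore a real frame of $TD$. Since $T\cptwo|_D=TD\otimes\C$, we get $c(u)=0$. The count of shared curves follows from Lemma \ref{l:collapse}, because components of degrees $k$ and $k'$ meet in $kk'$ positive nodes.
\end{proof}

\section{Building Lagrangian disks with a given boundary}\label{s:build}

\subsection{Winding numbers}

Let $\Sigma=\{F=0\}$ be algebraic of degree $d$. Put $r=d-3$, and let $\tau=\mathcal O(-1)$ with its standard unitary connection. The differential of $F$ identifies the normal bundle with $\tau^{-d}$. Since $\Lambda^2T\cptwo=\tau^{-3}$, we get $T\Sigma=\tau^r$.

Suppose $\gamma$ is balanced, with cap $u$, and let $e$ be a unit section of $u^*\tau$. Write $\nu$ for the normal part of the radial derivative, and $\simeq$ for homotopy of nowhere zero sections along $\gamma$. The equations $I(u)=0$ and $c(u)=0$ say that $\nu\simeq e^{-d}$ and $\gamma'\wedge\nu\simeq e^{-3}$. By Stokes' theorem, $\omega(u)=0$ implies that $e|_\gamma$ is homotopic to a parallel section. Hence
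\begin{equation}\label{eq:bal}
\tau|_\gamma\text{ has a parallel unit section }e\text{ with }e^r\simeq\gamma'.
\end{equation}
If a compact oriented surface $S$ maps to $\Sigma$ with balanced boundary curves, then the Chern number of $\tau$ relative to the parallel sections is $-\omega(S)$. By \eqref{eq:bal}, the Chern number of $T\Sigma$ relative to the boundary tangents is $-r\omega(S)$. In particular,
\begin{equation}\label{eq:chi}
\omega(S)\in\Z,\qquad \chi(S)=-r\,\omega(S)
\end{equation}
whenever $S$ is a piece of a balanced multicurve, or the cylinder swept out by an isotopy between two balanced curves.

For $r\ge1$ and any oriented simple closed curve $\gamma$, let $\phi(\gamma)\in\Z/r$ be the winding number of $\gamma'$ relative to $e^r$, where $e$ is any nowhere zero section of $\tau|_\gamma$. It vanishes on balanced curves. This $\phi$ is a \emph{winding number function}. We use the following standard properties of such functions \cite{HJ}, \cite[\S3]{Sa}.
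\begin{itemize}
\item Two of them differ by a class in $H^1(\Sigma;\Z/r)$.
\item For a Dehn twist, $\phi(T_c\gamma)=\phi(\gamma)+\langle\gamma,c\rangle\phi(c)$.
\item The sum of $\phi$ over the oriented boundary of a subsurface is its Euler characteristic.
\item If $r$ is even, then $\phi+1$ defines a quadratic form on $H_1(\Sigma;\Z/2)$, and so has an Arf invariant.
\end{itemize}

\begin{theorem}[{\cite[Theorem A]{BS}, extending \cite{Sa}}]\label{thm:BS}
The monodromy group of the family of smooth plane curves of degree $d$ is the whole mapping class group for $d\le4$, and is the stabilizer of $\phi$ for $d\ge5$.
\end{theorem}

\begin{lemma}\label{l:spin}
Let $r\ge2$, and let $C$ be a nonempty multicurve whose pieces have negative Euler characteristic. Suppose that two winding number functions mod $r$ vanish on the components of $C$ and are related by an orientation preserving diffeomorphism. Then they are related by a diffeomorphism supported in $\Sigma\setminus C$.
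\end{lemma}

\begin{proof}
In each piece choose a maximal collection of disjoint one-holed tori, which we call handles. In each handle choose two curves meeting once. Let $x$ be one of these curves, and let $x'$ be its band sum with a boundary circle of the piece. Then $\phi(x')=\phi(x)\pm1$, while $x$ and $x'$ have the same intersection numbers with all handle curves. So $T_{x'}T_x^{-1}$ changes the value on the curve dual to $x$ by $\pm1$, and fixes the values on the other handle curves. We may thus assume that both functions vanish on all handle curves. Their difference then vanishes on $H_1(\Sigma\setminus C)$. Hence it is $\langle\cdot,v\rangle$, where $v$ lies in the span $V\subset H_1(\Sigma;\Z/r)$ of the components of $C$.

Let $e,e'$ be two boundary circles of one piece, with the boundary orientation. A curve that avoids the handles and cobounds a pair of pants with $e,e'$ has winding number $\pm1$. Twisting along it changes $v$ by $\pm([e]+[e'])$. If the piece has a handle, a curve enclosing that handle and $e$ has winding number $\pm2$, and twisting along it changes $v$ by $\pm2[e]$. If the piece is planar, it has at least three boundary circles, and
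$$2[e]=([e]+[e'])+([e]+[e''])-([e']+[e'']).$$
Since $\Sigma$ is connected, the quotient of $V$ by these changes has order at most two, and is generated by any component $C_1$ of $C$. If $r$ is odd the quotient is trivial. If $r$ is even, adding $\langle\cdot,C_1\rangle$ changes the Arf invariant by $\phi(C_1)+1=1$, whereas our two functions have the same Arf invariant. In either case we can reach $v=0$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ in Theorem \ref{thm:exist}]
Both conditions are invariant under symplectomorphisms. By Theorem \ref{thm:LLS} and Lemma \ref{l:ambient} we may assume that $\Sigma$ is the Fermat curve. We may also assume $C\ne\emptyset$.

\emph{Step 1: the topological type.} Let a piece have area $k$ and genus $g$, and suppose it lies on both sides of $n$ components of $C$. It has $2n+k(d-k)$ boundary circles. By \eqref{eq:chi}, $k$ is a positive integer and
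$$g+n=(k-1)(k-2)/2.$$
So the areas and genera satisfy \eqref{eq:type}, and there is a disk system $D$ on $\Sigma$ of this type. Both $C$ and $\partial D$ satisfy (2), so their dual graphs are determined by the type. Hence there is an orientation preserving diffeomorphism $f$ of $\Sigma$ that takes $\partial D$ to $C$ and takes each piece to a piece of the same area.

\emph{Step 2: the isotopy class.} If $d\ge5$, both $\phi$ and $f_*\phi$ vanish on $C$. By Lemma \ref{l:spin} we may assume $f_*\phi=\phi$. In every degree, Theorem \ref{thm:BS} and Lemma \ref{l:ambient} now give a symplectomorphism $\Psi$ of $\cptwo$ which preserves $\Sigma$ and whose restriction is isotopic to $f$. After replacing $D$ by $\Psi(D)$ and $f$ by $f\Psi^{-1}$, the map $f$ is isotopic to the identity.

\emph{Step 3: the flux.} Since corresponding pieces have equal areas, Moser's argument makes $f$ area preserving while keeping $f(\partial D)=C$. The areas swept out by an isotopy from the identity to $f$ define its flux in $H^1(\Sigma;\R)$. If $d\ne3$, the flux vanishes on every component of $C$, by \eqref{eq:chi} for the swept cylinder.

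If $d=3$, then \eqref{eq:chi} shows that the pieces are annuli. So the components of $C$ are parallel to one essential curve $\gamma$, and the flux on $\gamma$ is an integer. For $x\in H_1(\Sigma;\Z)$, translation by $x/3$ on the Fermat cubic is the restriction of a unitary transformation. The path of translations from $0$ to $x$ sweeps $\gamma$ through area $\pm3\langle x,\gamma\rangle$, and its three thirds contribute equally. Moving $D$ by this unitary transformation therefore changes the flux on $\gamma$ by $\pm\langle x,\gamma\rangle$. So we can again make it zero.

The flux is now represented by a closed form that vanishes near $C$. Composing $f$ with the flow of the dual vector field, we make the flux zero without moving $C$. Then $f$ is Hamiltonian \cite[\S10.2]{MS}. Extend it to $\cptwo$ by Lemma \ref{l:ambient}. The disk system $f(D)$ has boundary $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vc}]
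Vanishing cycles bound transported thimbles, so the conditions are necessary by Theorem \ref{thm:exist}, \eqref{eq:bal} and \eqref{eq:chi}. Conversely, the conditions imply that the numbers $k(S)=-\chi(S)/r$ are integers with sum $d$. Adjacent pieces have $k(S)k(S')>0$, so all $k(S)$ are positive. Run Steps 1 and 2 with $k(S)$ in place of the area. This gives a disk system whose boundary is isotopic to $C$, and Theorem \ref{thm:thimble}, whose proof we complete next, applies to it.
\end{proof}

\section{Making the isotopy algebraic}\label{s:loops}

Let $\A$ be the connected space of smooth algebraic curves of degree $d$. We assume $d\ge2$, since a line carries no disks.

\begin{prop}\label{p:loops}
Every loop of smooth symplectic surfaces based at a point of $\A$ is homotopic, through such loops, to a loop in $\A$.
\end{prop}

This finishes the proof of Theorem \ref{thm:thimble}. If $\Sigma$ is algebraic, the path $\Sigma_t$ found in Section \ref{s:nodal} has both ends in $\A$. It is then homotopic relative to its ends to a path in $\A$, and Lemma \ref{l:ambient}(1) carries the disks through the homotopy.

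To prove the proposition, we view the surfaces as multisections and use symmetric functions of their sheets, as Siebert and Tian do \cite{ST}. We also use dilations to shrink the region where a surface fails to be holomorphic, an idea that appears in \cite{LLS}. The main point is a uniform version of automatic transversality \cite{Gr,HLS}, Lemma \ref{l:linear}. It lets us pull the sheets apart over one fiber as fast as the whole surface grows.

\subsection{Braiding a loop}

Given a point $o\in\cptwo$, choose affine coordinates $(z,w)$ in which projection from $o$ is $\pi(z,w)=z$. An oriented surface missing $o$ is \emph{positive} if each of its tangent planes either projects isomorphically, preserving orientation, or is a fiber direction with the complex orientation.

Let $\theta$ be a smooth closed semipositive $(1,1)$-form which, outside a small ball about $o$, is the pullback of the area form of $\cpone$. A positive surface missing that ball is symplectic for the K\"ahler form $\omega+k\theta$ when $k$ is large. Let $\U$ be the open set of oriented surfaces of degree $d$ on which some K\"ahler form is positive. It contains $\A$ and all positive surfaces of degree $d$.

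\begin{lemma}\label{l:braid}
It suffices to show that the following based loops $H_t$, $t\in\R/\Z$, are homotopic in $\U$ to loops in $\A$. Each $H_t$ is positive and unbranched over $0$ and $\infty$. It is holomorphic over $|z|>1/2$ and, uniformly in $t$, near its vertical tangencies. For $t$ near $0$ it is a fixed algebraic curve.
\end{lemma}

\begin{proof}
We may allow the symplectic form to vary during a homotopy. Indeed, by Moser's theorem, two loops of $\omega$-symplectic surfaces that are homotopic in this weaker sense differ by a loop of symplectomorphisms. The group of symplectomorphisms retracts to $PU(3)$ \cite{Gr}, so this difference is algebraic. A homotopy in $\U$ can be equipped with K\"ahler forms, by convexity. It remains to deform a given loop $\Sigma_t$, constant near $t=0$, to a loop $H_t$ with K\"ahler forms.

Choose a small ball missing all $\Sigma_t$. Choose compatible structures $J_t$ that make $\Sigma_t$ holomorphic and are standard on this ball and for $t$ near $0$. There is a unique $J_t$-line with a given complex tangent direction, and it varies smoothly \cite{Gr,Sk2}. Consider the $5$-manifold of triples $(t,x,y)$, with $y$ on the line tangent to $\Sigma_t$ at $x$. The map $(t,x,y)\mapsto y$ has rank at most $3$ when $x$ is a flex. Take $o$ in the ball to be a regular value. Then the lines through $o$ have only simple tangencies with the $\Sigma_t$.

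Contract the loop $J_t$ to the standard structure, keeping it standard on the ball and near $t=0$. The pencils through $o$ give a smooth family of rulings of the blowup, each the identity on the exceptional sphere. Lift the derivative of the projections to a vector field, chosen near $o$ to be orthogonal to the straight lines through $o$. Its flow carries the standard pencil to the $J_t$-pencil. At distance $\rho$ from $o$ the field is $O(\rho^2)$ and its derivative is $O(\rho)$, so cutting it off near $o$ is a $C^1$ small change. Pulling back by the resulting isotopy, we obtain positive surfaces $H_t$ that are symplectic for forms $\sigma_t$. These forms equal $\omega$ near $o$ and are positive on all lines through $o$. Deform $\sigma_t$ linearly to $\sigma_t+k\theta$ and then to $\omega+k\theta$. For large $k$ all these forms are symplectic and positive on $H_t$.

At a tangency, in centered coordinates, $H_t$ is a graph $z=A_1((A_2w)^2)+O(|w|^3)$, where $A_1,A_2$ are real linear and preserve orientation. Cut off the remainder. Then scale the antilinear parts of $A_1$ and $A_2$ to zero near the origin, using a cutoff that varies slowly in $\log|w|$. The Jacobian stays bounded below by a positive multiple of $|w|^2$, so the surfaces stay positive.

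Finally choose two fibers transverse to every $H_t$, and call them $0$ and $\infty$. Make each sheet constant near $\infty$ in a holomorphic trivialization, and rescale $z$. Where $H_t$ is already algebraic, these cutoffs keep it holomorphic near the points concerned at every stage. They can therefore be turned off as $t$ approaches $0$.
\end{proof}

\subsection{An equation for the sheets}

Fix a loop as in Lemma \ref{l:braid}. We describe a $d$-sheeted curve by its sheets $w_i(z)$, by $F(z,w)=\prod(w-w_i(z))$, or by the power sums $a_k=\sum w_i^k$ for $1\le k\le d$. Each $a_k$ is a section of $\mathcal O(k)$ over $\cpone$.

On $H_t$ the function $\db w_i$ vanishes near the tangencies, and elsewhere the sheets are uniformly separated. So there is a smooth family of functions $f_t(z,w)$, compactly supported in $\{|z|<1\}\times\C$ and zero for $t$ near $0$, such that $f_t(z,w)=\db w_i(z)$ whenever $w$ is close to a sheet $w_i(z)$ of $H_t$. The equation $\db w_i=f_t(z,w_i)$ is not smooth in the power sums when sheets collide. We correct this with the proximal map that is used in sum-of-norms clustering.

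\begin{lemma}\label{l:cluster}
For $\delta>0$ there is a smooth, permutation equivariant, $1$-Lipschitz map $c:\C^d\to\C^d$ with the following properties.
\begin{enumerate}
\item $c(w)-w=O(\delta)$. As $\delta\to0$, $Dc$ tends to the identity uniformly on each set $\{\min_{i\ne j}|w_i-w_j|\ge\varepsilon\}$.
\item Given a partition of the indices, on the set where $|w_i-w_j|\le\delta$ within each block, $c(w)$ depends only on the block averages, and $c_i=c_j$ within each block.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c^0(w)$ be the minimizer $u$ of $\frac12|u-w|^2+\delta\sum_{i<j}|u_i-u_j|$. By convexity $c^0$ is well defined, equivariant and $1$-Lipschitz. It is characterized by
$$w_i-u_i=\delta\sum_{j\ne i}\sigma_{ij},\qquad \sigma_{ij}=-\sigma_{ji},\qquad|\sigma_{ij}|\le1,$$
where $\sigma_{ij}=(u_i-u_j)/|u_i-u_j|$ if $u_i\ne u_j$. This gives (1) for $c^0$.

Let $w'$ be obtained from $w$ by averaging over blocks. By symmetry $c^0(w')$ is constant on blocks, and its $\sigma_{ij}$ can be chosen zero within blocks. If $|w_i-w_j|\le2\delta$ within each block $B$, replace these zeros by $(w_i-w_j)/(\delta|B|)$. This shows that $c^0(w)=c^0(w')$. Now let $c$ be the convolution of $c^0$ with a radial mollifier supported in the ball of radius $\delta/2$.
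\end{proof}

Call $\Psi(z,w_1,\dots,w_d)\in\C^d$ \emph{admissible} if it is smooth and equivariant, has $C^1$ norm at most $\delta\le1$, and has compact support in the set where $|z|<1$ and the $w_i$ are distinct. We study the equation
\begin{equation}\label{eq:sheets}
\db w_i=\Phi_i:=f_t(z,c_i(w))+\Psi_i(z,w),\qquad\text{that is,}\qquad \db a_k=k\sum_iw_i^{k-1}\Phi_i .
\end{equation}
We impose the following conditions, which involve a parameter $\lambda>0$:
\begin{equation}\label{eq:points}
\begin{gathered}
\text{the points over $\infty$ are those of $H_t$,}\\
\text{the points over $0$ are $\lambda$ times those of $H_t$.}
\end{gathered}
\end{equation}
For small $\delta$, the surface $H_t$ is a solution with $\lambda=1$ and $\Psi=0$.

The power sums of a cluster of roots are holomorphic functions of $a$. So by Lemma \ref{l:cluster}(2), the equation for $a$ is a smooth semilinear elliptic system. Moreover $\Phi_i$ is the same for all sheets in a colliding cluster. If $W$ denotes $w$ minus the average of these $m$ sheets, the cluster is therefore given by
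\begin{equation}\label{eq:local}
G(z,W)=W^m+g_2(z)W^{m-2}+\dots+g_m(z)=0,\qquad g_j\text{ holomorphic}.
\end{equation}
In particular, a solution with no singular points is a positive surface.

Let $T$ be the Cauchy transform, the inverse of $\db$ that decays at infinity. Below, $C$ denotes constants independent of $t,\lambda,\delta,\Psi$ and the solution. Since $\Phi$ is equivariant and uniformly Lipschitz, $|\Phi_i-\Phi_j|\le C|w_i-w_j|$. The discriminant $\Delta$ of $F$ thus satisfies $\db\Delta=\alpha\Delta$, with $|\alpha|\le C$ and $\alpha$ supported in the unit disk. Hence
\begin{equation}\label{eq:disc}
\Delta=e^{T\alpha}\cdot(\text{a polynomial of degree }d(d-1)),
\end{equation}
and the leading coefficient is bounded away from zero by \eqref{eq:points}. So every solution is reduced and has finitely many singular points.

Let $p_k=\sum_{j\le k}p_{kj}z^j$ be the polynomial part of $a_k$ at infinity. We measure the size of a solution by
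$$R=\Big(1+\sum_{j<k}|p_{kj}|^{2N/(k-j)}\Big)^{1/2N},\qquad N=d!.$$
We have $a_k=p_k+T\db a_k$. If $\mu=1+\max_i\sup_{|z|\le1}|w_i|$, this gives $|a_k|\le C(R^k+\mu^{k-1})$ on the unit disk. It follows that $\mu\le CR$. Therefore, on all of $\C$,
\begin{equation}\label{eq:bound}
|a_k-p_k|\le CR^{k-1},\qquad |w_i|\le C(R+|z|).
\end{equation}
For fixed $\delta$ and a compact family of $\Psi$, elliptic regularity turns a bound on $R$ into bounds on all derivatives of $a$.

\subsection{A uniform linear estimate}

We start with a Liouville theorem for multivalued functions. Write $e_k$ for the elementary symmetric polynomials.

\begin{lemma}\label{l:liouville}
For each $L$ there is $\varepsilon>0$ for which no continuous map $\zeta:\C\to\operatorname{Sym}^d\C$ with $\max_i\sup|\zeta_i|=1$ satisfies
$$\sup|e_k(\zeta)-Tv_k|\le\varepsilon\qquad(1\le k\le d),$$
where the $v_k$ are supported in the unit disk and $|v_k|\le L\,e_k(|\zeta_1|,\dots,|\zeta_d|)$.
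\end{lemma}

\begin{proof}
Otherwise take a sequence with $\varepsilon\to0$. Along a subsequence the $v_k$ converge weakly and the $Tv_k$ converge uniformly. We obtain a nonzero $\zeta$ satisfying the conditions with $\varepsilon=0$. Let $k$ be maximal with $e_k(\zeta)\not\equiv0$. At each point at most $k$ of the $\zeta_i$ are nonzero, so $e_k(|\zeta_1|,\dots,|\zeta_d|)=|e_k(\zeta)|$. Thus $\db e_k(\zeta)=\alpha\, e_k(\zeta)$ with $\alpha$ bounded and compactly supported. The entire function $e^{-T\alpha}e_k(\zeta)$ tends to zero at infinity, so it vanishes. This is a contradiction.
\end{proof}

Dots will denote first order variations.

\begin{lemma}\label{l:linear}
There is a constant $K$ such that, for every $R_0$, the following holds for all sufficiently small $\delta$ and all admissible $\Psi$. At any solution of \eqref{eq:sheets} and \eqref{eq:points} with $R\le R_0$, the linearization of these conditions with respect to $a$ is surjective. Moreover the linearized conditions have a solution, with $t$ and $\Psi$ fixed, such that
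$$\dot\lambda=1,\qquad|\dot R|\le K,\qquad \dot F(q)=0\text{ at every singular point }q.$$
\end{lemma}

\begin{proof}
The variations that fix the points over $\infty$ are sections $\dot a$ of $\bigoplus\mathcal O(k-1)$, which we take of class $W^{1,4}$. Let $\mathcal L$ be the linearization of \eqref{eq:sheets}. Averaging Cauchy's formula over circles shows that on $\ker\mathcal L$
$$\dot R=\operatorname{Re}\sum_k\int\psi_k\dot a_k,\qquad|\psi_k|\le CR^{-k-1},$$
with $\psi_k$ smooth and supported in $2R\le|z|\le3R$. Use this formula to define $\dot R$ for all $\dot a$. The real linear map
\begin{equation}\label{eq:map}
\dot a\longmapsto\big(\mathcal L\dot a,\ (\dot w_i(0))_i,\ (\dot F(q))_q,\ \dot R\big)
\end{equation}
is Fredholm. Let $(\xi,\rho,\gamma,\kappa)$ annihilate its image, so that
$$\operatorname{Re}\Big(\sum_k\int\xi_k(\mathcal L\dot a)_k+\sum_i\rho_i\dot w_i(0)+\sum_q\gamma_q\dot F(q)\Big)+\kappa\dot R=0$$
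for all $\dot a$. Then $\xi$ solves the adjoint equation, with point sources at $0$ and under the singular points. It is smooth away from these sources. At a source $z_0$ it is a simple pole plus $O(|\log|z-z_0||)$, and at infinity $\xi_k=O(|z|^{-k-1})$. Put
$$\eta_i=\sum_kk\,\xi_kw_i^{k-1},\qquad\zeta_i=z\eta_i,$$
so that $\sum\xi_k\dot a_k=\sum\eta_i\dot w_i$. Then $\zeta\to0$ at infinity and $|\zeta_i(0)|=|\rho_i|/\pi$.

We check that the poles under singular points cancel in $\eta$. For $q=(z_0,w_0)$, the functional $\dot F(q)$ equals $-\sum_iQ(w_i)\dot w_i$, expressed in terms of $\dot a(z_0)$, where
$$Q(w)=\frac{F(z_0,w)-F(q)}{w-w_0}.$$
This identity is immediate for distinct roots and extends by continuity. The pole thus contributes a multiple of $Q(w_i(z))/(z-z_0)$ to $\eta_i$. Since $F$ and its differential vanish at $q$,
$$|F(z_0,w_i(z))|=|F(z_0,w_i(z))-F(z,w_i(z))|=O\big(|z-z_0|\,(|z-z_0|+|w_i-w_0|)\big).$$
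Hence $Q(w_i(z))=O(|z-z_0|)$ when $|w_i-w_0|\ge|z-z_0|$. The same bound holds otherwise, because $Q(w_0)=0$. So $\eta$ grows at most logarithmically at $z_0$.

Away from $0$ and the zeros of $\Delta$, the adjoint equation can be written in terms of the sheets. By \eqref{eq:bound} it gives
\begin{equation}\label{eq:zeta}
|\db\zeta_i|\le\big(C|\zeta_i|+E\max_j|\zeta_j|\big)\mathbf 1_{|z|\le1}+\frac{C|\kappa|}{R}\,\mathbf 1_{2R\le|z|\le3R},
\end{equation}
where $E=C(|Dc-\mathrm{id}|+\delta)$. The functions $e_k(\zeta)$ have at most powers of logarithms as singularities, and \eqref{eq:zeta} puts their $\db$-derivatives in $L^4$. They are therefore continuous and equal to $T\db e_k(\zeta)$. In particular $\zeta$ is bounded.

By \eqref{eq:disc} and \eqref{eq:bound}, the part of the unit disk over which two sheets are close has small measure, uniformly for $R\le R_0$. Since $E$ is bounded, Lemma \ref{l:cluster}(1) shows that its $L^4$ norm on the unit disk tends to zero with $\delta$, uniformly for $R\le R_0$.

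Suppose $\zeta\neq0$, and normalize it to have supremum $1$. Split $\db e_k(\zeta)$ according to the three terms of \eqref{eq:zeta}. The first part satisfies the condition on $v_k$ in Lemma \ref{l:liouville}, with $L$ independent of $R_0$. The Cauchy transforms of the other two parts are bounded by $C\|E\|_{L^4}$ and $C|\kappa|$. For small $\delta$, that lemma forces $C|\kappa|\ge\varepsilon/2$. We conclude that in all cases
$$\max_i\sup|\zeta_i|\le K'|\kappa|,$$
with $K'$ independent of $R_0$.

If $\kappa=0$, it follows that $\xi=0$ and $\rho=0$. Then $\gamma=0$ too, since the functionals $\dot F(q)$ are independent. So the first three components of \eqref{eq:map} form a surjective map, and the annihilator has dimension at most one. Prescribe $\mathcal L\dot a=0$, $\dot F(q)=0$, and $\dot w_i(0)$ equal to the points of $H_t$ over $0$. If the annihilator is zero, we can also prescribe $\dot R=0$. Otherwise $\dot R=-\kappa^{-1}\operatorname{Re}\sum\rho_i\dot w_i(0)$, which is uniformly bounded.
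\end{proof}

Increase $K$ so that $K\ge R(H_0)$, and put
$$h_0=2K\lambda+\log\lambda-R .$$
This function increases along the variation given by Lemma \ref{l:linear}. Choose $\ell_0$ smaller than all values of $h_0$ on the loop $H_t$, where $\lambda=1$. The dilates of $H_0$ by $(z,w)\mapsto(\lambda z,\lambda w)$, for $\lambda\ge1$, are solutions with $R\le\lambda R(H_0)$. They also satisfy $h_0>\ell_0$. On the set $h_0\ge\ell_0$ the parameter $\lambda$ is bounded away from zero, and
\begin{equation}\label{eq:cone}
R\le K_1\lambda,
\end{equation}
with $K_1$ independent of $\delta$.

\subsection{Lifting near singular curves}

Let $\widetilde\U\to\U$ be the covering associated with the image of $\pi_1(\A)$, with empty fiber over any component not containing $\A$. It has a canonical section over $\A$. We must show that $H_t$ lifts to a closed loop starting on this section.

By a \emph{lift} over a family of possibly singular curves we mean a continuous lift to $\widetilde\U$ of its nonsingular members. In the families where we extend lifts, the singular members locally form a complex hypersurface, possibly times a Euclidean factor. So the nonsingular members of a connected open set are dense and connected, and a lift over such a set is determined by one value. Lifts form a sheaf. We will use the fact that a section of a sheaf along a closed subset of a metrizable space extends to a neighborhood \cite[II.3.3.1]{Gd}.

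The following is Zariski's classical argument.

\begin{lemma}\label{l:zariski}
Let $G_y$ be holomorphic functions on a disjoint union of balls in $\C^2$, depending holomorphically on $y$ in a complex Banach space. Suppose that the critical points of $G_0$ are the centers, with critical value $0$ and total Milnor number $\mu$. For a disk $U\subset\C$ about $0$ and a sufficiently small ball $B$ about $y=0$, let $\Omega\subset B\times U$ be the set of $(y,u)$ for which $\{G_y=u\}$ is smooth near the centers. If $G_y$ has $\mu$ distinct critical values there, then the loops in the fiber over $y$ generate $\pi_1(\Omega)$.
\end{lemma}

\begin{proof}
The critical values are the roots of a monic polynomial of degree $\mu$ with coefficients holomorphic in $y$. Any loop in $\Omega$ can be moved to lie over the connected dense set where these roots are simple. Over this set $\Omega$ is a bundle of punctured disks, with a section given by a constant $u$ near $\partial U$. Its fundamental group is generated by the fiber and the section. The section extends over $B$, so its loops are trivial in $\Omega$.
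\end{proof}

Recall that adding a small generic affine function makes the critical points nondegenerate and the critical values distinct.

\begin{lemma}\label{l:far}
There is $\Lambda>1$, independent of $\delta$ and $\Psi$, such that the solutions with $h_0\ge\ell_0$ and $\lambda>\Lambda$ have a lift which is canonical on the algebraic ones.
\end{lemma}

\begin{proof}
Dilate such a solution by $1/\lambda$, and write the result as $p+e$, with $p$ its polynomial part. By \eqref{eq:bound} and \eqref{eq:cone}, the coefficients of $p$ are bounded and $|e|\le C/\lambda$. The error $e$ is holomorphic for $|z|>1/\lambda$ and vanishes at infinity. The points over $0$ are now those of $H_t$. So for large $\lambda$ the sheets are uniformly separated over a fixed disk $|z|\le4\rho$. Fix a cutoff $\chi$ equal to $0$ for $|z|\le2\rho$ and to $1$ for $|z|\ge3\rho$, and deform $p+e$ linearly to $p+\chi e$. The dilation and this deformation keep nonsingular curves in $\U$, and they keep algebraic curves algebraic. It is therefore enough to lift the curves $p+\chi e$.

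Let $Y$ be the space of algebraic curves $p$ that miss $o$ and are unbranched over $\infty$ and over $|z|\le4\rho$. Let $\mathcal E$ be the Banach space of bounded holomorphic maps $\{|z|>\rho\}\to\C^d$ vanishing at infinity. The curves $p+\chi e$ form a family over a neighborhood of $Y\times0$ in $Y\times\mathcal E$. Near their singular points, their equations are holomorphic in all variables.

Adding a small affine function to $F$ keeps a curve in $Y$. By Lemma \ref{l:zariski}, at each point of $Y$ the local fundamental group of the nonsingular members is thus generated by loops in $Y$. So the canonical lift over $Y$ extends locally, and uniquely. It therefore extends to a neighborhood of $Y\times0$. Our polynomial parts lie in a compact subset of $Y$, and $\|e\|\le C/\lambda$. Hence $(p,e)$ lies in this neighborhood when $\lambda$ is large.
\end{proof}

Now set $R_0=K_1(\Lambda+3)$, and fix $\delta$ so small that Lemma \ref{l:linear} holds and the $H_t$ are solutions. We take $\Psi=\sum b_l\Psi^l$ from a finite dimensional family with real parameters $|b|<b_0$, where $b_0$ is small enough for $\Psi$ to be admissible. Let $M$ be the space of solutions $(t,\lambda,b,a)$, and define
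$$h=h_0+\log(1-|b|^2/b_0^2),\qquad M_\ell=\{h>\ell,\ \lambda<\Lambda+2\}\quad(\ell\ge\ell_0).$$
By Lemma \ref{l:linear}, $M$ is a finite dimensional manifold where $R<R_0$. The sets $\{h\ge\ell,\ \lambda\le\Lambda+2\}$ lie in this region and are compact by \eqref{eq:bound} and \eqref{eq:cone}.

\begin{lemma}\label{l:cross}
The $\Psi^l$ and $b_0$ can be chosen with the following property. Near each $x\in M_{\ell_0}$ the singular members form a complex hypersurface times a Euclidean factor, and every lift over $\{h>h(x)\}$ extends to a neighborhood of $x$.
\end{lemma}

\begin{proof}
At a singular point $q$ of a solution, let $g=(g_2,\dots,g_m)$ be as in \eqref{eq:local}. Center the coordinate $z$ at $q$, and let $n$ be the order of vanishing of the discriminant of $G$. For nearby solutions, let $P(z)$ be the monic polynomial of degree $n$ whose roots are the nearby zeros of this discriminant. Call a solution \emph{versal} if tangent vectors to $M$ realize all values of $\dot g$ modulo $P^2$, independently at all its singular points.

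Any solution with $b=0$ can be made versal by adding finitely many $\Psi^l$. Indeed, holomorphic variations of $g$ give local solutions of $\mathcal L\dot a=0$. Remove from $\cpone$ a small closed disk in $0<|z|<1$ over which the sheets are distinct. The adjoint of $\mathcal L$ has unique continuation. By the Lax--Malgrange form of Runge's theorem \cite{Ma}, solutions on the complement of that disk approximate any local solutions near finitely many points. Since jets form a finite dimensional space, we can prescribe the required jets exactly, together with $\dot a(0)=0$. Cut $\dot a$ off near the removed disk, and choose $\Psi^l$ to absorb the resulting $\mathcal L\dot a$.

Versality persists when more parameters are added. It is also open. For surjectivity modulo $P^2$ is an open condition, and when a cluster splits, the coefficients \eqref{eq:local} of the smaller clusters depend submersively on $g$. By compactness, one finite family makes all solutions with $b=0$, $h_0\ge\ell_0$ and $\lambda\le\Lambda+2$ versal.

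Near such a solution, let $\hat g$ be the remainder of $g$ on division by $P^2$, and let $\hat G$ be the corresponding polynomial \eqref{eq:local}. The discriminant of $\hat G$ is divisible by $P$ and has exactly $n$ zeros near $0$. At these zeros $g$ and $\hat g$ have the same $1$-jet. So $\hat G=0$ and $G=0$ have the same singular points near $q$. At these points the first order variations of $G$ and $\hat G$ also agree.

At the central solution, $\dot P$ depends only on $\dot g$ modulo $z^n$. The differential of $g\mapsto\hat g$ therefore acts unipotently on jets modulo $z^{2n}$. By versality, the coefficients of all the $\hat g$ are part of a smooth coordinate system on $M$. In these coordinates the singular members form a complex hypersurface times a Euclidean factor. For small $b_0$ such charts cover $M_{\ell_0}$, by compactness.

Now let $x\in M_{\ell_0}$, and let $v$ be the tangent vector given by Lemma \ref{l:linear}. Then $dh(v)>0$, so $\{h>h(x)\}$ is locally a half space. If $x$ is nonsingular, the lift clearly extends. Otherwise work in one of the charts, and apply Lemma \ref{l:zariski} at the singular points of $x$, with $u$ subtracted from all the $\hat G$ at once. Generic points of the chart have $\mu$ distinct critical values. Indeed, to each $\hat G$ we can add a constant, a multiple of $z$, and, if $m\ge3$, a multiple of $W$. For $m=2$ the first two suffice.

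Choose generic points $x_\varepsilon=x+\varepsilon v+o(\varepsilon)$. We claim that their critical values are $o(\varepsilon)$. At a critical point of $\hat G_{x_\varepsilon}$ near a singular point $q$ of $x$, the gradient of $\hat G_x$ is $O(\varepsilon)$. The \L ojasiewicz gradient inequality then gives $\hat G_x=o(\varepsilon)$ there. The difference $\hat G_{x_\varepsilon}-\hat G_x$ is also $o(\varepsilon)$ there, because $\dot F(q)=0$. This proves the claim.

Fix a small $\kappa>0$. For small $\varepsilon$, the disk of radius $\kappa\varepsilon$ about $x_\varepsilon$ in the $u$ direction lies in $\{h>h(x)\}$. By the claim it contains all $\mu$ singular members of its fiber. By Lemma \ref{l:zariski}, its loops generate the local fundamental group of the nonsingular members. The given lift has no monodromy around these loops, so it extends.
\end{proof}

\subsection{Lifting the loop}

\begin{proof}[Proof of Proposition \ref{p:loops}]
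Say that $\ell\ge\ell_0$ is \emph{good} if $M_\ell$ has a lift which agrees, where $\lambda>\Lambda$, with the lift of Lemma \ref{l:far}. Large values are good, since $M_\ell$ is then empty.

Lemma \ref{l:linear} and a partition of unity give a vector field on $M_{\ell_0}$ with $d\lambda=1$ and $dh>0$. By compactness its flow takes every point into the region $\lambda>\Lambda+1$. So every component of $M_\ell$, and of $M_\ell\cap\{\lambda>\Lambda\}$, meets this region. Hence the lift for a good value is unique, and agreement only needs to be checked for $\lambda>\Lambda+1$. By uniqueness, the infimum $\ell$ of the good values is good.

Suppose $\ell>\ell_0$. By Lemma \ref{l:cross}, the lift over $M_\ell$ has a unique germ of extension at each point of the level $h=\ell$. Together with Lemma \ref{l:far}, this gives a section of the sheaf of lifts along the closed subset
$$\{h\ge\ell\}\cup\{\lambda\ge\Lambda+1\}$$
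of $M_{\ell_0}$. The section extends to a neighborhood. By compactness that neighborhood contains $M_{\ell'}$ for some $\ell'<\ell$, which is a contradiction. So $\ell_0$ is good.

The dilates of $H_0$ form a path of smooth algebraic curves in $M_{\ell_0}$, running from $\lambda=1$ into the region $\lambda>\Lambda$. The lift is canonical at the end of this path, and hence at $H_0$. The loop $H_t$ lies in the nonsingular part of $M_{\ell_0}$, so it lifts to a closed loop starting on the canonical section. Its class therefore lies in the image of $\pi_1(\A)$, and Lemma \ref{l:braid} completes the proof.
\end{proof}

\end{document}
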